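\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\uB}{\underline{\mathcal B}}
\newcommand{\Mp}{\mathcal M^+_{\lambda,\Lambda}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}

\title[Sharp convergence in thin domains]{Sharp convergence results for fully nonlinear equations in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann problem for a fully nonlinear elliptic equation in the thin domain $\{0<y<\ep g(x)\}$. For uniformly elliptic operators and a Dini lateral boundary we prove uniform convergence for every $C^1$ profile $g$, without assuming comparison for the limit problem. The error is bounded by the modulus of continuity of the data at the scale $\ep$. This rate is optimal for every modulus, and the convergence can fail if $g$ is only Lipschitz. For degenerate operators the exact threshold is Osgood's condition, and we again obtain a sharp error estimate.
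\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, let $g$ be a positive function on $\ol\Omega$, and set
\[
\Omega_\ep=\{(x,y)\in\R^N\times\R: x\in\Omega,\ 0<y<\ep g(x)\}.
\]
Hale and Raugel \cite{HR} showed that, as $\ep\to0$, the Neumann Laplacian in $\Omega_\ep$ is replaced by the operator $\Delta+b\cdot D$ in $\Omega$, where $b=Dg/g$. Birindelli, Briani and Ishii \cite{BBI1} found the nonvariational counterpart of this fact. They considered
\begin{equation}\label{Pe}
F(D^2u^\ep,Du^\ep,u^\ep,(x,y))=0\ \text{ in }\Omega_\ep,\qquad \frac{\pl u^\ep}{\pl\nu_\ep}=0\ \text{ on }\pl\Omega_\ep,
\end{equation}
and proved, for $g\in C^1$, that the relaxed limits of $u^\ep$ are a subsolution and a supersolution of
\begin{equation}\label{P0}
\begin{cases}
F\left(\begin{pmatrix}D^2u&0\\0&b\cdot Du\end{pmatrix},(Du,0),u,(x,0)\right)=0&\text{in }\Omega,\\[2pt]
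\pl u/\pl\nu=0&\text{on }\pl\Omega .
\end{cases}
\end{equation}
Uniform convergence follows if one assumes the comparison principle for \eqref{P0}. In the examples of \cite{BBI1} this assumption is verified for $g\in C^{1,1}$ and $\Omega$ satisfying an exterior sphere condition. The sequels \cite{BBI2,BBI3} treat oblique and Dirichlet conditions. Their convergence theorems are also qualitative and also go through comparison for the limit problem. Error estimates are available in the variational setting; see for instance \cite{AS}, where the order $\ep$ is obtained in the energy norm.

Here we determine which profiles give uniform convergence, and at what speed. Consider first the Pucci equation
\begin{equation}\label{pucci}
-\Mp(D^2u^\ep)+u^\ep=f(x,y)\ \text{ in }\Omega_\ep,\qquad \pl u^\ep/\pl\nu_\ep=0\ \text{ on }\pl\Omega_\ep .
\end{equation}
Let $\Omega$ be a $C^1$ domain which is convex, or satisfies an exterior sphere condition, or is of class $C^{1,\mathrm{Dini}}$. For every $g\in C^1(\ol\Omega)$ and every continuous $f$ we prove that the limit problem has a unique solution $u^0$ and that
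\begin{equation}\label{intro}
\sup_{\ol{\Omega_\ep}}|u^\ep(x,y)-u^0(x)|\le C\,m(\ep),
\end{equation}
where $m$ is a common modulus of continuity of $Dg$, $f$ and $\nu$. (The normal $\nu$ can be left out in the first two cases.) Data of class $C^{1,\beta}$, $C^{0,\beta}$ thus give the order $\ep^\beta$ for $0<\beta\le1$. Our general results are the following.

\begin{itemize}
\item Estimate \eqref{intro} holds for all operators with the usual Lipschitz structure that are uniformly elliptic in the variable $x$. No convexity is needed (Theorem \ref{main}(i)).
\item Without any uniform ellipticity, comparison and uniform convergence hold if $m$ satisfies Osgood's condition $\int_0^1dt/m(t)=\infty$. The error is $O(\exp(-\theta\int_\ep^1dt/m))$. For $m(t)=t$ this is $O(\ep^\theta)$, with $\theta=1$ if the zero order coefficient is large (Theorem \ref{main}(ii)).
\item These results are sharp. The order $m(\ep)$ is attained for every modulus $m$ (Theorem \ref{sharp}(a)). Convergence to a continuous limit can fail for every modulus violating Osgood's condition, and the rate in the degenerate case is attained up to the value of $\theta$ (Examples \ref{ex1} and \ref{ex2}).
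\item The hypothesis $g\in C^1$ cannot be replaced by Lipschitz continuity. For the uniformly elliptic equation $-\Delta u-|u_{xy}|+u=f(x)$, problem \eqref{P0} is exactly the one of Hale and Raugel, and it is well posed for Lipschitz $g$. Nevertheless there is a Lipschitz $g$ for which every $u^\ep$ stays above its solution by a fixed amount (Theorem \ref{sharp}(b)).
\end{itemize}

Let us describe the idea. Following Evans' method \cite{Ev}, a test function $\phi(x)$ is corrected in \cite{BBI1} by a term close to $\frac12y^2\,b\cdot D\phi$. The errors then involve higher derivatives of $\phi$, which a viscosity solution does not control. We observe that the corrected function is the first order expansion of $\phi\circ\pi$, where
\[
\pi(x,y)=x+\tfrac12y^2\,b(x).
\]
Composition with $\pi$ costs no derivative of $\phi$, and after $b$ is mollified at the scale $\ep$ it produces errors of size $m(\ep)|D\phi|$. So we compare $u^\ep(z)$ directly with a solution $v(\xi)$ of \eqref{P0}, penalizing the distance from $\pi(z)$ to $\xi$. The comparison principle for \eqref{P0} comes out as a consequence.

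Several ingredients are classical. Concave penalizations are due to Ishii and Lions \cite{IL}. Their use in Neumann problems, together with exponential boundary weights, is found in \cite{BD,P}, and quantitative doubling for Neumann problems in \cite{JG}. Mollification at the scale $\ep$ already appears in \cite{BBI2}. The counterexamples rely on the nonlinear averaging of oscillating Neumann data \cite{BDLS}, and the superposition of many scales is in the spirit of the singular elliptic measures of \cite{MM}.

One question is left open. In the uniformly elliptic case we need a one-sided Dini condition on the lateral boundary. For an arbitrary $C^1$ domain $\Omega$ we prove convergence only if \eqref{P0} has a sufficiently regular solution (Theorem \ref{cond}). The obstacle is already present for $g\equiv1$: it is the uniqueness question for the Neumann problem in a $C^1$ domain.

\section{Preliminaries}

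We write $z=(x,y)$. For a symmetric matrix $X$ we put $X[a]=Xa\cdot a$, and $X\oplus\tau$ is the block diagonal matrix with blocks $X$ and $\tau\in\R$. The standing assumptions of \cite{BBI1} are:
\begin{enumerate}
\item[(H1)] $g\in C^1(\ol\Omega)$ and $g_0:=\min g>0$.
\item[(H2)] $F(X,p,r,z)$ is continuous on $\cS(N+1)\times\R^{N+1}\times\R\times(\ol\Omega\times[0,1])$ and nonincreasing in $X$.
\item[(H3)] For some $\alpha>0$, the function $r\mapsto F(X,p,r,z)-\alpha r$ is nondecreasing.
\item[(H4)] $\Omega$ is a bounded $C^1$ domain, with outward unit normal $\nu$.
\end{enumerate}
The additional assumption made there, which we are going to prove, is:
\begin{enumerate}
\item[(H5)] Every subsolution of \eqref{P0} lies below every supersolution.
\end{enumerate}

Sub and supersolutions are meant in the viscosity sense of \cite[Section 7]{CIL}; they are bounded and, respectively, upper and lower semicontinuous. At a boundary point one requires either the inequality for $F$ or the Neumann inequality on at least one of the faces containing the point. The outward directions on the lateral face, the bottom and the top of $\Omega_\ep$ are $(\nu,0)$, $(0,-1)$ and $(-\ep Dg,1)$. A solution is a bounded function whose upper and lower envelopes are a sub and a supersolution. We set $M=\alpha^{-1}\max|F(0,0,0,\cdot)|$.

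\begin{theorem}[{\cite[Proposition 1, Theorems 2 and 4]{BBI1}}]\label{old}
Assume (H1)--(H4). For small $\ep$, problem \eqref{Pe} has a solution, and each solution $u^\ep$ satisfies $|u^\ep|\le M$. The upper and lower relaxed limits of $u^\ep$ are a sub and a supersolution of \eqref{P0}. If (H5) holds, then \eqref{P0} has a unique solution $u^0$, which is continuous, and $\sup_{\ol{\Omega_\ep}}|u^\ep-u^0|\to0$.
\end{theorem}

By (H4) we can fix $\rho\in C_c^\infty(\R^N)$ with $\rho\ge0$ and $\nu\cdot D\rho\ge2$ on $\pl\Omega$. If $v$ is a subsolution of \eqref{P0}, the inequality for $F$ holds at a maximum point of $v-\iota\rho$ for each $\iota>0$. Letting $\iota\to0$ gives $v\le M$. Likewise, supersolutions of \eqref{P0} satisfy $v\ge-M$.

By a \emph{modulus} we mean a concave function $m\in C([0,\infty))\cap C^2((0,\infty))$ with $m(0)=0$, $m'\ge1$ and $\sup t^2|m''|/m<\infty$. In particular $m(t)\ge t$ and $m'(t)\le m(t)/t$. This is only a normalization. Indeed, any nonzero concave modulus of continuity $m_0$ is comparable on $[0,1]$ to the modulus $t+\int m_0(lt)\chi(l)\,dl$, where $\chi$ is a smooth probability density supported in $(1,2)$.

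By (H1) and (H4) there are always moduli $\mu\le m$ and a constant $L$ such that
\begin{equation}\label{mod}
\begin{aligned}
|Dg(x)-Dg(x')|&\le L\,m(|x-x'|)&&\text{for }x,x'\in\ol\Omega,\\
\nu(x)\cdot(x'-x)&\le L\,|x-x'|\,\mu(|x-x'|)&&\text{for }x\in\pl\Omega,\ x'\in\ol\Omega .
\end{aligned}
\end{equation}
We fix such moduli. The exterior sphere condition corresponds to $\mu(t)=t$. We impose the following structure condition on $F$.
\begin{enumerate}
\item[(H6)] There is a concave nondecreasing $\varpi\ge0$ with $\varpi(0^+)=0$ such that, for $|r|\le M$,
\[
|F(X,p,r,z)-F(Y,p',r,z)|\le\varpi(\|X-Y\|+|p-p'|),
\]
and
\[
F(Y,p,r,z')-F(X,p,r,z)\le\varpi\big(\gamma|z-z'|^2+m(|z-z'|)(1+|p|)\big)
\]
whenever $\gamma>0$ and $-3\gamma I\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\gamma\begin{pmatrix}I&-I\\-I&I\end{pmatrix}$.
\end{enumerate}
For $m(t)=t$ the second inequality is the standard condition \cite[(3.14)]{CIL}, and it becomes weaker as $m$ increases. In part of the paper we also assume uniform ellipticity in $x$:
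\begin{enumerate}
\item[(H7)] For some $\lambda>0$ and all $0\le P\in\cS(N)$,
\[
F(X+(P\oplus0),p,r,z)\le F(X,p,r,z)-\lambda\tr P .
\]
\end{enumerate}
When (H7) is not assumed we put $\lambda=0$.

Until the end of Section \ref{conv} we assume (H1)--(H4) and (H6). We fix $\delta\ge0$ and enlarge $L$ so that
\begin{equation}\label{lin}
\varpi(t)\le\delta+Lt\qquad(t\ge0).
\end{equation}
Every $\delta>0$ is admissible, and so is $\delta=0$ if $\varpi$ is linear. Unless stated otherwise, the constants $c,C,C_1,\dots$ depend only on $N,\Omega,g,m,\mu,L$, and $\ep$ is small.

Extend $b=Dg/g$ to a bounded map on $\R^N$ with modulus $Cm$. Let $J$ be a standard radial mollifier with $J(0)>0$, and let $b_\ep$ be the mollification of $b$ at the scale $\ep$. Define
\[
\pi(x,y)=x+\tfrac12y^2b_\ep(x),\qquad \zeta(y)=(y-\tfrac12\ep g_0)^2 .
\]

\begin{lemma}\label{proj}
For $z=(x,y)\in\ol{\Omega_\ep}$ and $p\in\R^N$,
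\begin{gather*}
|\pi(z)-x|\le C\ep^2\le\ep,\qquad \|D\pi(z)-(I,0)\|\le C\ep,\\
\|D^2(p\cdot\pi)(z)-0\oplus(b(x)\cdot p)\|\le Cm(\ep)|p| .
\end{gather*}
Moreover, $\pi_y=0$ on the bottom and $|D\pi\,(-\ep Dg,1)|\le C\ep\, m(\ep)$ on the top.
\end{lemma}

\begin{proof}
We have $|b_\ep-b|+\ep\|Db_\ep\|+\ep^2\|D^2b_\ep\|\le Cm(\ep)$ and $0\le y\le C\ep$. This gives all the assertions but the last. On the top,
\[
D\pi\,(-\ep Dg,1)=\ep g\,(b_\ep-b)-\tfrac12\ep^3g^2\,Db_\ep\,Dg .\qedhere
\]
\end{proof}

The next lemma combines (H6) with the gain from (H7).

\begin{lemma}\label{matrix}
Let $\gamma>0$, $|\tau|\le\gamma$, $|r|\le M$, and let $X,Y\in\cS(N)$ satisfy $X[a]-Y[a']\le\gamma|a-a'|^2$ for all $a,a'$. Then
\begin{multline*}
F(Y\oplus\tau,p,r,z')-F(X\oplus\tau,p,r,z)\\
\le2\delta+C\Big(\gamma|z-z'|^2+m(|z-z'|)(1+|p|)+\frac{\tau^2}\gamma\Big)-\frac\lambda2\tr(Y-X).
\end{multline*}
\end{lemma}

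\begin{proof}
Since $X\le\gamma I$ and $Y\ge-\gamma I$, the formulas
\[
X_1[a]=\sup_e\big(X[e]-3\gamma|a-e|^2\big),\qquad Y_1[a]=\inf_e\big(Y[e]+3\gamma|a-e|^2\big)
\]
define quadratic forms. From $|e-e'|^2\le3(|e-a|^2+|a-a'|^2+|a'-e'|^2)$ we get $X_1[a]-Y_1[a']\le3\gamma|a-a'|^2$. Also $X\le X_1\le Y_1\le Y$, $X_1\ge-3\gamma I$ and $Y_1\le3\gamma I$.

Put $Y_2=\frac12(X_1+Y_1)$ and $\tau'=\tau+\tau^2/\gamma$. Then
\[
X_1[a]-Y_2[a']=\tfrac12\big(X_1[2a-a']-Y_1[a']\big)-X_1[a-a']\le9\gamma|a-a'|^2,
\]
and $\tau l^2-\tau'l'^2\le2\gamma(l-l')^2$ for real $l,l'$. Hence (H6) applies to the pair $X_1\oplus\tau$, $Y_2\oplus\tau'$, with $3\gamma$ in place of $\gamma$. Replacing $\tau'$ by $\tau$ costs at most $\delta+L\tau^2/\gamma$. Replacing $X_1$ by $X$ and $Y_2$ by $Y$ gains at least
\[
\lambda\tr(X_1-X)+\lambda\tr(Y-Y_2)\ge\tfrac\lambda2\tr(Y-X).\qedhere
\]
\end{proof}

\section{Convergence results}\label{conv}

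\subsection{Doubling the variables}

Let $u\le M$ be a subsolution of \eqref{Pe} and $v$ a supersolution of \eqref{P0}. Given a function $\Psi(x,\xi)$ and $\kappa>0$, we consider on $\ol{\Omega_\ep}\times\ol\Omega$
\[
\Theta(z,\xi)=u(z)-v(\xi)-\Phi(z,\xi),\qquad\Phi(z,\xi)=\Psi(\pi(z),\xi)+\kappa\,\zeta(y).
\]
All our estimates follow from the next proposition, by different choices of $\Psi$.

\begin{proposition}\label{key}
There are constants $C_1,C_2$ with the following property. Suppose that $\Theta$ has a local maximum at $(\hat z,\hat\xi)$, where $\hat z=(\hat x,\hat y)$, and that $u(\hat z)>v(\hat\xi)$. Put $w=\pi(\hat z)-\hat\xi$ and $s=\max\{|w|,\ep\}$. Assume that $\Psi$ is $C^2$ near $(\pi(\hat z),\hat\xi)$ and that at this point, for some $\beta,k\ge0$, $q>0$, $p_1,p_2\in\R^N$ and $Q\in\cS(N)$:
\begin{enumerate}
\item[(a)] $D_x\Psi=\beta w+p_1$, $D_\xi\Psi=-\beta w+p_2$, and
\[
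D^2\Psi[(a,a')]\le Q[a-a']+k(|a|^2+|a'|^2)\quad\text{for all }a,a';
\]
\item[(b)] $\beta s\le q$, $s\|Q\|\le q$, $|p_i|\le\min\{q,k\}$, and $\kappa\ge C_1q\,m(\ep)$;
\item[(c)] $p_1\cdot\nu(\hat x)>C_1(\beta s\mu(s)+\ep|p_1|)$ if $\hat x\in\pl\Omega$, and
$p_2\cdot\nu(\hat\xi)>C_1(\beta s\mu(s)+\ep|p_2|)$ if $\hat\xi\in\pl\Omega$.
\end{enumerate}
Let $n=\max\{0,-\min_{|e|=1}Q[e]\}$ and $E=(1+q)m(s)+k+\kappa$. Then
\[
\alpha\big(u(\hat z)-v(\hat\xi)\big)\le4\delta+C_2E-\lambda n .
\]
\end{proposition}

\begin{proof}
Put $p=D_x\Psi$ and $p'=-D_\xi\Psi$. Then $|p|\le2q$ and $|p-p'|\le2k$. Note also that $|\hat z-(\hat\xi,0)|\le Cs$, that $s\le1+\diam\Omega$, and that $u(\hat z),v(\hat\xi)\in[-M,M]$.

\emph{Step 1: the boundary.} By Lemma \ref{proj}, if $\hat z$ is on the bottom then $-\Phi_y=\kappa\ep g_0>0$. If $\hat z$ is on the top, then for $C_1$ large
\[
(-\ep Dg,1)\cdot D_z\Phi\ge\kappa\ep g_0-Cq\,\ep\,m(\ep)>0 .
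\]
If $\hat x\in\pl\Omega$, then \eqref{mod} gives $w\cdot\nu(\hat x)\ge-Cs\mu(s)$. Since $\ep\le\mu(s)$, condition (c) yields, for $C_1$ large,
\[
(\nu(\hat x),0)\cdot D_z\Phi\ge p_1\cdot\nu(\hat x)-C\big(\beta s\mu(s)+\ep|p_1|\big)>0 .
\]
In the same way, if $\hat\xi\in\pl\Omega$ then $w\cdot\nu(\hat\xi)\le Cs\mu(s)$, and so $\nu(\hat\xi)\cdot p'<0$. Thus every Neumann alternative fails strictly.

\emph{Step 2: the matrices.} Write $Q=Q^+-Q^-$ for the decomposition into positive and negative parts, and set $\tilde Q=2Q^+-\frac12Q^-$. For all vectors $e,e'$,
\[
Q[e+e']\le\tilde Q[e]+2\|Q\|\,|e'|^2 .
\]
We use this with $e=a-a'$ and $e'=D\pi(\hat z)(a,l)-a$, for which $|e'|\le C\ep|(a,l)|$. Observe that $\|Q\|\ep^2\le q\ep\le E$. With $\tau=b(\hat x)\cdot p$, the chain rule and Lemma \ref{proj} give
\[
D^2\Phi[((a,l),a')]\le\tilde Q[a-a']+\tau l^2+CE(|a|^2+l^2+|a'|^2).
\]
We apply the theorem on sums \cite[Theorem 3.2]{CIL} with a sufficiently small parameter. It provides $\mathbf X\in\cS(N+1)$ and $\mathbf Y\in\cS(N)$ such that $(D_z\Phi,\mathbf X)\in\ol J^{2,+}u(\hat z)$, $(p',\mathbf Y)\in\ol J^{2,-}v(\hat\xi)$, and
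\[
\mathbf X[(a,l)]-\mathbf Y[a']\le\tilde Q[a-a']+\tau l^2+C'E(|a|^2+l^2+|a'|^2).
\]
Define
\[
Y=\mathbf Y+C'EI,\qquad X[a]=\sup_{l\in\R}\big(\mathbf X[(a,l)]-\tau l^2-C'E(|a|^2+l^2)\big).
\]
The supremum is finite, so $X$ is a quadratic form on $\R^N$. We have
\[
\mathbf X\le X\oplus\tau+C'EI,\qquad X[a]-Y[a']\le\tilde Q[a-a'].
\]
In particular $X\le Y$. If $n>0$, take a unit vector $e$ with $Qe=-ne$. The choice $a=-a'=e$ shows that $(Y-X)[e]\ge2n$. Hence $\tr(Y-X)\ge2n$ in all cases.

\emph{Step 3: the equations.} By Step 1,
\[
F(\mathbf X,D_z\Phi,u(\hat z),\hat z)\le0\le F\big(\mathbf Y\oplus(b(\hat\xi)\cdot p'),(p',0),v(\hat\xi),(\hat\xi,0)\big).
\]
Since $|D_z\Phi-(p,0)|+|p-p'|+|b(\hat\xi)\cdot p'-\tau|\le CE$, (H2) and (H6) give
\begin{align*}
F(X\oplus\tau,(p,0),u(\hat z),\hat z)&\le\delta+CE,\\
F(Y\oplus\tau,(p,0),v(\hat\xi),(\hat\xi,0))&\ge-\delta-CE .
\end{align*}
We subtract, use (H3), and apply Lemma \ref{matrix} with $r=v(\hat\xi)$ and $\gamma=Cq/s$, where $C$ is so large that $\gamma\ge\max\{\|\tilde Q\|,|\tau|\}$. The conclusion follows because $\gamma s^2+\tau^2/\gamma\le Cqs\le CE$.
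\end{proof}

\subsection{Uniform convergence}

\begin{theorem}\label{main}
Assume (H1)--(H4) and (H6), with $\mu\le m$ as in \eqref{mod}. Assume also one of the following:
\begin{enumerate}
\item[(i)] (H7) holds and $\int_0^1\mu(t)\,dt/t<\infty$;
\item[(ii)] $\int_0^1dt/m(t)=\infty$.
\end{enumerate}
Then (H5) holds, \eqref{P0} has a unique solution $u^0\in C(\ol\Omega)$, and any solutions $u^\ep$ of \eqref{Pe} converge uniformly to $u^0$. If moreover $\varpi(t)=Lt$, then for small $\ep$
\[
\sup_{\ol{\Omega_\ep}}|u^\ep-u^0|\le
\begin{cases}
C\,m(\ep)&\text{in case (i)},\\[2pt]
C\exp\Big(-\theta\displaystyle\int_\ep^1\frac{dt}{m(t)}\Big)&\text{in case (ii)}.
\end{cases}
\]
Here $\theta=\min\{1,c\alpha\}$, and $C$ depends also on $\alpha$, $M$ and $\lambda$.
\end{theorem}

In case (i) there is no restriction on $m$, and so none on $g\in C^1(\ol\Omega)$.

\begin{proof}
Let $e(\ep)=m(\ep)$ in case (i) and $e(\ep)=\exp(-\theta\int_\ep^1dt/m)$ in case (ii). In both cases $e(\ep)\to0$. We shall prove, for every subsolution $u\le M$ of \eqref{Pe} and every supersolution $v$ of \eqref{P0}, that
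\begin{equation}\label{one}
u(x,y)-v(x)\le4\delta/\alpha+Ce(\ep)\quad\text{on }\ol{\Omega_\ep}.
\end{equation}

This suffices. Indeed, the operator $-F(-X,-p,-r,z)$ satisfies the same hypotheses as $F$. So if $v_1$, $v_2$ are a sub and a supersolution of \eqref{P0} and $u^\ep$ is a solution of \eqref{Pe}, then
\[
v_1(x)-4\delta/\alpha-Ce(\ep)\le u^\ep(x,y)\le v_2(x)+4\delta/\alpha+Ce(\ep).
\]
Letting $\ep\to0$ and then $\delta\to0$ gives (H5), and Theorem \ref{old} gives $u^0$ and the convergence. For linear $\varpi$ we take $\delta=0$ and $v_1=v_2=u^0$.

Below we write $d=|x-\xi|$. At a maximum point of $\Theta$, $d$ stands for $|w|$.

\medskip
\emph{Proof of \eqref{one} in case (i).} We first build a boundary corrector adapted to the scale $d$. Let
\[
\sigma(x,d)=\int_{\R^N}J(e)\,\mathbf 1_{\R^N\setminus\Omega}(x-de)\,de .
\]
This function is smooth for $d>0$, and its derivatives of order $j\le2$ in $(x,d)$ are bounded by $Cd^{-j}$. Let $x_0\in\pl\Omega$. As $d\to0$ and $|x-x_0|/d\to0$, the sets $(x-\Omega)/d$ converge to a half-space, uniformly in $x_0$. Therefore
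\[
d\,D_x\sigma(x,d)=\int DJ(e)\,\mathbf 1_{\R^N\setminus\Omega}(x-de)\,de\ \longrightarrow\ \nu(x_0)\int_{\{e\cdot\nu(x_0)=0\}}J .
\]
So there is $d_1\in(0,1)$ such that, for $\ep\le d\le d_1$ and $|x-x_0|\le C\ep^2$,
\begin{equation}\label{sig}
d\,\nu(x_0)\cdot D_x\sigma(x,d)\ge c>0,\qquad \nu(x_0)\cdot D\rho(x)\ge1 .
\end{equation}

Let $K$ and $K'$ be large constants, to be chosen in this order. By the Dini condition we can take $d_0\le d_1$ with $K'\int_0^{d_0}\mu\,dt/t\le1$. Then $K'\mu(d_0)\le1$ as well, since $\mu(t)/t$ is nonincreasing. Define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(d)=2-K'\int_0^d\frac{\mu(t)}t\,dt\ \ \text{on }[\ep,d_0],\qquad\varphi'(d)=\frac d\ep\,\varphi'(\ep)\ \ \text{on }[0,\ep].
\]
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $(-\infty,3/2]$ and $\chi=1$ on $[2,\infty)$. Set $A=1+4M/d_0$, $\kappa=3C_1A\,m(\ep)$, and
\begin{gather*}
h(x,d)=K\chi(d/\ep)\,d\,\mu(d)\,\sigma(x,d)+K\mu(\ep)\rho(x),\\
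\Psi(x,\xi)=A\big(\varphi(d)+h(x,d)+h(\xi,d)\big).
\end{gather*}
For $\ep\le d\le d_0$, the first derivatives of $h$ are bounded by $CK\mu(d)$ and the second ones by $CK\mu(d)/d$, with $C$ independent of $K$ and $K'$. We take $K'$ so large that the first of these bounds is at most $1/2$.

Maximize $\Theta$ over the compact set $\{|\pi(z)-\xi|\le d_0\}$, and suppose that the maximum is positive. Then $u(\hat z)>v(\hat\xi)$. Since $A\varphi(d_0)\ge Ad_0/2\ge2M$, we have $d<d_0$, so the maximum is a local one. If $d\le\ep$, we replace $\varphi(d)$ by the larger function $\varphi'(\ep)d^2/(2\ep)$. This keeps the maximum point and makes $\Psi$ of class $C^2$ near it.

Condition (a) of Proposition \ref{key} holds with
\[
p_1=AD_xh(\pi(\hat z),d),\qquad p_2=AD_xh(\hat\xi,d),
\]
and with the following parameters.
\begin{itemize}
\item If $d\le\ep$: $\beta=A\varphi'(\ep)/\ep$, $Q=\beta I$, and $k=CAK\mu(\ep)$.
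\item If $d>\ep$: $\beta d=A\big(\varphi'(d)+h_d(\pi(\hat z),d)+h_d(\hat\xi,d)\big)\in[0,3A]$, $Q$ is the Hessian of $w\mapsto A\varphi(|w|)$, and $k=CAK\mu(d)/d$. The eigenvalues of $Q$ are $-AK'\mu(d)/d$ in the radial direction and $A\varphi'(d)/d$ in the others. Thus $n=AK'\mu(d)/d$.
\end{itemize}
In both cases (b) holds with $q=3A$, and $|p_i|\le CAK\mu(s)$. If $\hat x\in\pl\Omega$, then \eqref{sig} and the inequality $\mu(2\ep)\le2\mu(\ep)$ give
\[
p_1\cdot\nu(\hat x)\ge AK\big(c\,\chi(d/\ep)\mu(d)+\mu(\ep)\big)\ge c'AK\mu(s).
\]
The same is true for $p_2$ if $\hat\xi\in\pl\Omega$. We fix $K>6C_1/c'$, so that (c) holds for small $\ep$.

If $d\le\ep$, then $E\le CAKm(\ep)$. If $d>\ep$, we use $m(d)\le m(1)\le m(1)\mu(d)/d$ to obtain
\[
C_2E-\lambda n\le C_2\kappa+(CK-\lambda K')A\,\frac{\mu(d)}d\le C_2\kappa,
\]
provided $K'\ge CK/\lambda$. We now fix $K'$, and with it $d_0$ and $A$. Proposition \ref{key} gives $\max\Theta\le4\delta/\alpha+Cm(\ep)$, which is also true if $\max\Theta\le0$. Finally $|\pi(z)-x|\le\ep$, so $\Phi(z,x)\le Cm(\ep)$. The bound for $\Theta(z,x)$ therefore gives \eqref{one}.

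\medskip
\emph{Proof of \eqref{one} in case (ii).} For $0<\theta\le1$ let $\omega(d)=\exp(-\theta\int_d^1dt/m)$. Then
\[
\omega'=\theta\,\omega/m,\qquad \omega''=(\theta-m')\,\omega'/m,\qquad\text{so}\qquad-\omega'(d)/d\le\omega''(d)\le0 .
\]
Let $\varphi=\omega$ on $[\ep,\infty)$ and $\varphi(d)=\omega(\ep)+\omega'(\ep)(d^2-\ep^2)/(2\ep)$ on $[0,\ep]$. Since $s\,\omega'(s)\le\omega(s)$, we have $\frac12\omega(s)\le\varphi(d)\le\omega(s)$ for $s=\max\{d,\ep\}$. Fix $K>4C_1$ and put
\[
\Psi(x,\xi)=A\,\varphi(d)\,\mathcal E,\qquad \mathcal E=e^{K\theta(\rho(x)+\rho(\xi))}\in[1,C].
\]
Until $\theta$ and $A$ are chosen, the constants do not depend on them.

Suppose that $\Theta$ has a positive maximum. If $d\le\ep$ there, we replace $\varphi$ by its quadratic branch, as before. We have $\beta=A\mathcal E\,\omega'(s)/s$ and $p_i=K\theta\Psi D\rho$, with $D\rho$ evaluated at $\pi(\hat z)$ for $i=1$ and at $\hat\xi$ for $i=2$. Put $\ell=D\rho(\pi(\hat z))\cdot a+D\rho(\hat\xi)\cdot a'$. Then
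\[
D^2\Psi[(a,a')]\le\beta|a-a'|^2+2\beta K\theta\,\ell\,w\cdot(a-a')+C\theta\Psi(|a|^2+|a'|^2).
\]
The middle term is at most $\beta|a-a'|^2+\beta s^2K^2\theta^2\ell^2$, and $\beta s^2\le2\Psi$. So (a) holds with $Q=2\beta I$ and $k=C\theta\Psi$.

Since $\theta\omega(s)=\omega'(s)m(s)\le C\omega'(s)$, we may take $q=C''A\omega'(s)$ for a suitable constant $C''$. As $\omega'$ is nonincreasing, (b) holds with
\[
\kappa=C_1C''A\,\omega'(\ep)\,m(\ep)=C_1C''A\,\theta\,\omega(\ep)\le C\theta\Psi .
\]
Condition (c) holds for small $\ep$, because $\beta s\mu(s)\le2\theta\Psi$ and $|p_i|\le C\theta\Psi$, while $p_i\cdot\nu\ge K\theta\Psi$ at boundary points.

We have $q\,m(s)\le C\theta\Psi$. Let $R=1+\diam\Omega$. The function $\omega/m$ is nonincreasing and $\omega(R)\ge1$, so $m(s)\le2m(R)\Psi/A$. Proposition \ref{key} yields
\[
\alpha\big(u(\hat z)-v(\hat\xi)\big)\le4\delta+\big(C_3\theta+2C_2m(R)/A\big)\Psi .
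\]
We choose $\theta=\min\{1,\alpha/(2C_3)\}$ and $A=4C_2m(R)/\alpha$. Then $\max\Theta\le4\delta/\alpha$. Since $\Phi(z,x)\le C\omega(\ep)$, we obtain \eqref{one}.
\end{proof}

If the regularity of a limit solution is known, neither (i) nor (ii) is needed.

\begin{theorem}\label{cond}
Assume (H1)--(H4) and (H6) with $\varpi(t)=Lt$. Suppose that \eqref{P0} has a solution $u^0$ with $|u^0(x)-u^0(x')|\le\omega(|x-x'|)$ for some modulus $\omega$. Then, for small $\ep$, every solution of \eqref{Pe} satisfies
\[
\sup_{\ol{\Omega_\ep}}|u^\ep-u^0|\le\frac{C(1+\alpha)}{\alpha}\,\frac{\omega(\ep)\,m(\ep)}\ep .
\]
\end{theorem}

Thus the error is $O(m(\ep))$ whenever $u^0$ is Lipschitz continuous. For $m(t)=t$ it is bounded by the modulus of continuity of $u^0$ at the scale $\ep$.

\begin{proof}
By symmetry it suffices to bound $u-v$, where $u$ is the upper envelope of $u^\ep$ and $v=u^0$. Let $A=\omega(\ep)/\ep\ge1$, so that $\omega(t)\le A(\ep+t)$. Fix $K>72C_1$ and set
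\[
\Psi=\frac{A}{2\ep}|x-\xi|^2+KA\,m(\ep)\big(\rho(x)+\rho(\xi)\big),\qquad\kappa=6C_1A\,m(\ep).
\]
Suppose that $\Theta$ has a positive maximum. For small $\ep$, the inequality $\Theta(\hat z,\hat\xi)\ge\Theta(\hat z,\hat x)$ gives
\[
\frac{|w|^2}{2\ep}\le\frac\ep2+\ep+2(|w|+\ep),
\]
whence $s\le6\ep$. Proposition \ref{key} applies with $\delta=0$, $\beta=A/\ep$, $Q=\beta I$, $q=6A$ and $k=CA\,m(\ep)$. It gives $\max\Theta\le CA\,m(\ep)/\alpha$. We conclude by noting that $\Phi(z,x)\le CA\,m(\ep)$.
\end{proof}

\begin{example}
Consider an Isaacs operator
\[
F=\inf_i\sup_j\big\{-\tr(\sigma_{ij}\sigma_{ij}^TX)-b_{ij}\cdot p+c_{ij}r-f_{ij}\big\}
\]
with uniformly bounded coefficients and $c_{ij}\ge\alpha$. Suppose that the $\sigma_{ij}$ are uniformly Lipschitz continuous and that the other coefficients have the modulus $Cm$. Then (H6) holds with linear $\varpi$; see \cite[Example 3.6]{CIL}. Condition (H7) means that the upper left $N\times N$ block of $\sigma_{ij}\sigma_{ij}^T$ is uniformly positive. In particular Theorem \ref{main}(i) applies to \eqref{pucci} and proves \eqref{intro}.
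\end{example}

\section{Optimality}

In this section $N=1$, so that we may take $\mu(t)=t$.

\subsection{Degenerate operators}

Given a modulus $m$, let $b_m(x)=\sgn(x)\,m(|x|)$. We take $\Omega=(-1,1)$.

\begin{example}[Osgood's condition is necessary]\label{ex1}
Suppose that $T(x)=\int_0^xdt/m$ is finite. Take $g(x)=\exp\int_0^{|x|}m$, whose derivative has the modulus $Cm$, and the equation $-u_{yy}+u=x$. The limit equation is $-b_mv'+v=x$. We claim that \eqref{P0} has no continuous solution. Then, by Theorem \ref{old}, (H5) fails and $u^\ep$ cannot converge uniformly to a continuous function.

A continuous solution $v$ would be $C^1$ on $(0,1]$ and would solve the equation there classically. If $v(1)<1$, then $v'(1)<0$, and the affine test function with slope $v'(1)/2$ contradicts the supersolution property at $x=1$. So $v(1)\ge1$, and integration gives
\[
v(0)=e^{-T(1)}v(1)+\int_0^1\frac{x\,e^{-T(x)}}{m(x)}\,dx>0 .
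\]
But $-v(-x)$ is also a solution, so $v(0)<0$ as well, a contradiction.
\end{example}

\begin{example}[The degenerate rate]\label{ex2}
Let $m$ satisfy Osgood's condition, let $0<\alpha\le1$, and let $g\equiv1$. Choose $U\in C(\R)\cap C^2(\R\setminus\{0\})$, constant for $|x|\ge1/2$, with
\[
U(x)=\exp\Big(-\alpha\int_{|x|}^1\frac{dt}{m(t)}\Big)\quad\text{for }|x|\le1/4 .
\]
The function $f=\alpha U-b_mU'$ vanishes near $0$, and we may arrange that its Lipschitz constant is bounded independently of $\alpha$. For $\ep<1/4$, the function $u^\ep=U(x+y)$ solves the Neumann problem for
\[
-b_m(x+y)\,u_x+\alpha u=f(x+y).
\]
Indeed, where $|x|<1$ the equation holds for every test function; on the line $x+y=0$ it reduces to $U(0)=0$. Near $x=\pm1$ the function is constant. Here $u^0=U$, and the error at $(0,\ep)$ is $\exp(-\alpha\int_\ep^1dt/m)$. So Theorem \ref{main}(ii) is optimal up to the value of $c$. For $m(t)=t$, Theorem \ref{cond} gives the exact order $\ep^\alpha$.
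\end{example}

\subsection{Uniformly elliptic operators}

Let $\Omega=(0,1)$. The order $\ep$ cannot be improved even for smooth data. Indeed, for $g\equiv1$ and $-\Delta u+u=y$ we have $u^0=0$, while $u^\ep$ has mean value $\ep/2$. We now show that the roughness of $g$ alone produces the error $m(\ep)$.

For $X\in\cS(2)$ put $\cB(X)=\tr X+|X_{12}|$ and $\uB(X)=\tr X-|X_{12}|$. Then $\uB$ is superadditive and $\cB(X+Y)\ge\cB(X)+\uB(Y)$. We consider
\begin{equation}\label{S}
-\cB(D^2u)+u=f(x)\ \text{ in }\Omega_\ep,\qquad\pl u/\pl\nu_\ep=0\ \text{ on }\pl\Omega_\ep .
\end{equation}
The operator $\cB$ is the maximum of two constant coefficient operators with eigenvalues $1/2$ and $3/2$. For smooth $f$, Theorem \ref{main}(i) applies. The limit problem is linear:
\[
-(gU')'+gU=gf\ \text{ in }(0,1),\qquad U'(0)=U'(1)=0 .
\]
Denote its weak solution by $U_g$. The energy estimate and the identity $gU_g'=\int_0^xg(U_g-f)$ show that
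\begin{equation}\label{stab}
\|U_g-U_{\bar g}\|_{W^{1,\infty}}\le C_f\|g-\bar g\|_\infty\qquad\text{if }\tfrac12\le g,\bar g\le2 .
\end{equation}

If $g$ is only Lipschitz continuous, we use the usual relaxed definition of solution. On the top, the inequality for $\phi_y-\ep s\phi_x$, where $\phi$ is the test function, is required for at least one $s$ in the Clarke gradient $\pl g(x)$. The lower relaxed limit of the solutions for mollified profiles is a supersolution in this sense. So part (b) below also applies if \eqref{S} is interpreted by smoothing the domain.

\begin{theorem}\label{sharp}
There is $f\in C^\infty([0,1])$ for which the following holds for any supersolutions $u^\ep$ of \eqref{S}, and hence for any solutions.
\begin{enumerate}
\item[(a)] For every modulus $m$ with $m(t)/t\to\infty$ as $t\to0$, there is a positive $g\in C^1([0,1])$, whose derivative has the modulus $Cm$, such that
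\[
\limsup_{\ep\to0}\ \frac1{m(\ep)}\inf_{\ol{\Omega_\ep}}(u^\ep-U_g)>0 .
\]
\item[(b)] There is a positive Lipschitz function $g$ such that
\[
\liminf_{\ep\to0}\ \inf_{\ol{\Omega_\ep}}(u^\ep-U_g)>0 .
\]
\end{enumerate}
\end{theorem}

The proof uses an explicit boundary layer. From now on $\delta$ denotes a length scale. Let
\[
\psi(x)=\cos x-\tfrac1{10}\cos2x,\qquad W(x,t)=e^{-t}\big(\psi(x)-\tfrac1{10}\big)+\tfrac1{10}e^{-t/2}.
\]
A computation gives
\[
\Delta W=e^{-t}\big(\tfrac15-\tfrac35\sin^2x\big)+\tfrac1{40}e^{-t/2},\qquad W_{xt}=e^{-t}\sin x\,\big(1-\tfrac25\cos x\big).
\]
Therefore, with $T=2\log160$,
\begin{equation}\label{W}
\begin{gathered}
\cB(D^2W)\ge\tfrac1{40}e^{-t/2}\ \text{ for all }t,\qquad\uB(D^2W)\ge\tfrac1{80}e^{-t/2}\ \text{ for }t\ge T,\\
-W_t(x,0)=\psi(x)-\tfrac1{20}.
\end{gathered}
\end{equation}
The point is that this flux has negative mean, which is impossible for a bounded periodic subharmonic function.

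Suppose that $\frac12\le g\le2$ and $|g'|\le1$. Extend $g$ by constants, and let $g_\delta$ be its mollification at the scale $\delta\le1$. Put
\[
t_\delta=\frac{\ep g_\delta(x)-y}\delta,\qquad Z_\delta(x,y)=\delta\,W(x/\delta,t_\delta).
\]

\begin{lemma}\label{layer}
There are absolute constants $C_*$ and $\varrho\in\mathbb N$, $\varrho\ge3$, such that for all $\delta\le1$ and all $\ep$ below an absolute constant:
\begin{enumerate}
\item $|Z_\delta|+|DZ_\delta|\le C_*$ and $\cB(D^2Z_\delta)\ge0$ in $\ol{\Omega_\ep}$;
\item $\pl_yZ_\delta\le\psi(x/\delta)-\frac1{20}+C_*\ep$ on the top, and $|\pl_yZ_\delta|\le C_*e^{-\ep/(4\delta)}$ on the bottom;
\item every finite sum $Z$ of functions $Z_{\delta_k}$, with distinct $\delta_k=(2\pi\varrho^k)^{-1}$, satisfies $\cB(D^2Z)\ge0$ in $\ol{\Omega_\ep}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|g_\delta-g|\le\delta$, $|g_\delta'|\le1$ and $|g_\delta''|\le C/\delta$. So $t_\delta\ge-\ep$ in $\ol{\Omega_\ep}$, $|t_\delta|\le\ep$ on the top, and $t_\delta\ge\ep/(2\delta)$ on the bottom. This gives (2) and the first bound in (1).

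Up to the sign of the off-diagonal entry, $\delta D^2Z_\delta$ equals $D^2W+O(\ep e^{-t_\delta/2})$. By \eqref{W} we get, for small $\ep$,
\[
\|D^2Z_\delta\|\le\frac C\delta,\qquad\cB(D^2Z_\delta)\ge\frac c\delta\ \text{ if }t_\delta\le T,\qquad\uB(D^2Z_\delta)\ge0\ \text{ if }t_\delta\ge T .
\]
This completes (1). To prove (3), fix a point. If $t_{\delta_k}>T$ for every term of the sum, we use the superadditivity of $\uB$. Otherwise let $k$ be the largest index with $t_{\delta_k}\le T$. The terms with larger index have $\uB\ge0$, so for $\varrho$ large
\[
\cB(D^2Z)\ge\frac c{\delta_k}-\sum_{i<k}\frac C{\delta_i}\ge\Big(c-\frac C{\varrho-1}\Big)\frac1{\delta_k}\ge0 .\qedhere
\]
\end{proof}

The next lemma turns such a layer into a lower bound for $u^\ep$.

\begin{lemma}\label{gain}
There are $f\in C^\infty([0,1])$, $\eta\in(0,1/4]$ and $c_0>0$ with the following property. Let $0<a\le\eta$, let $\bar g$ be smooth with $\|\bar g-1\|_{C^1}\le\eta$, and let $g$ be Lipschitz with
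\[
|g-\bar g|\le\eta a,\qquad|g'-\bar g'|\le3a\ \text{ a.e.}
\]
Suppose that $Z\in C^2(\ol{\Omega_\ep})$ satisfies $|Z|+|DZ|\le C_*$ and $\cB(D^2Z)\ge0$. Suppose also that $|Z_y|\le\eta$ on the bottom and that
\begin{equation}\label{top}
aZ_y\le s-\bar g'(x)-\tfrac a{50}\quad\text{on the top, for all }s\in\pl g(x).
\end{equation}
Then every supersolution $u$ of \eqref{S} satisfies $u\ge U_g+c_0a-\bar C\ep$, where $\bar C$ depends only on $\bar g$.
\end{lemma}

\begin{proof}
The Neumann Green function of $-V''+V$ on $(0,1)$ is bounded. So for a small $\ell>0$ and $I=[0,\ell]\cup[1-\ell,1]$ there is a smooth $\vartheta\le\frac1{50}-3\cdot\mathbf 1_I$ for which the solution of
\[
-V''+V=\vartheta,\qquad V'(0)=V'(1)=0,
\]
is positive on $[0,1]$. Choose a smooth $\bar u$ with $0\le\bar u'\le1$, $\bar u'=1$ outside $I$, and $\bar u'(0)=\bar u'(1)=0$. Let $f=\bar u-\bar u''$, so that $U_1=\bar u$. Below, $C$ depends only on these choices.

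Let $U=U_{\bar g}$. By \eqref{stab}, $|U'-\bar u'|\le C\eta$ and $|U-U_g|\le C\eta a$. Define
\[
h=\frac{\bar g'U'}{\bar g}+a\vartheta,\qquad w=U+aV+\tfrac12y^2h+\ep aZ .
\]
In $\ol{\Omega_\ep}$ we have
\[
\cB(D^2w)\ge U''+aV''+h-\bar C\ep=U+aV-f-\bar C\ep\ge w-f-\bar C\ep .
\]
On the lateral boundary $|w_x|\le\bar C\ep$, and on the bottom $-w_y\le\ep\eta a$. On the top, let $s\in\pl g(x)$. Then $|s|\le4\eta$, and $gh=\bar g'U'+a\vartheta+O(\eta a)$. By \eqref{top},
\begin{align*}
\ep^{-1}w_y-sw_x&\le gh+aZ_y-sU'+C\eta a+\bar C\ep\\
&\le(s-\bar g')(1-U')+a\big(\vartheta-\tfrac1{50}\big)+C\eta a+\bar C\ep\ \le\ C\eta a+\bar C\ep .
\end{align*}
In the last step we used $|s-\bar g'|\le3a$ and $|1-U'|\le\mathbf 1_I+C\eta$.

Let $e=C\eta a+\bar C\ep$, with constants large enough to bound all these errors, and put
\[
\tilde w=w-e\big(2(x-\tfrac12)^2+8(y-\tfrac\ep4)^2\big).
\]
The outward derivatives of $\tilde w$ are strictly negative on every face, for all $s\in\pl g(x)$ on the top. So at a minimum point of $u-\tilde w$ the inequality for the equation holds, and there
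\[
u\ge f+\cB(D^2w)-20e\ge\tilde w-21e .
\]
Hence $u\ge w-Ce\ge U_g+a(\min V-C\eta)-\bar C\ep$ everywhere. It remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Let $\psi_1(x)=\sin x-\frac1{20}\sin2x$, so that $\psi_1'=\psi$. We take
\[
g=1+\sum_{i\ge1}a_i\delta_i\,\psi_1(x/\delta_i),\qquad a_i=m(\delta_i),
\]
and denote by $\bar g_j$ the same expression with the sum restricted to $i<j$. Since $m(t)/t\to\infty$, we can choose $\delta_j\downarrow0$ inductively so that $\delta_1\le a_1\le\eta/4$ and
\[
a_{j+1}\le\frac{a_j}{200},\qquad\frac{a_{j+1}}{\delta_{j+1}}\ge2\,\frac{a_j}{\delta_j},\qquad\bar C(\bar g_j)\,\delta_j\le\frac{a_j}j .
\]
For $d=|x-x'|$, splitting the sum according to whether $\delta_i\le d$ or $\delta_i>d$ gives
\[
|g'(x)-g'(x')|\le C\sum_ia_i\min\{1,d/\delta_i\}\le Cm(d).
\]
Moreover $\|\bar g_j-1\|_{C^1}\le\eta$, $|g-\bar g_j|\le\eta a_j$, and
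\[
|g'-\bar g_j'-a_j\psi(x/\delta_j)|\le a_j/100 .
\]
Fix $K\ge1$ with $C_*e^{-K/4}\le\eta$, and let $\ep_j=K\delta_j$. For large $j$, Lemma \ref{layer} shows that Lemma \ref{gain} applies with $\ep=\ep_j$, $a=a_j$, $\bar g=\bar g_j$ and $Z=Z_{\delta_j}$. We obtain $u^{\ep_j}-U_g\ge(c_0-K/j)\,a_j$. Since $a_j\ge m(\ep_j)/K$, this proves (a).

(b) Let $\delta_k=(2\pi\varrho^k)^{-1}$ and
\[
S_n(x)=\frac1n\sum_{k=n+1}^{2n}\psi(x/\delta_k).
\]
The terms are orthogonal in $L^2(0,1)$, so $\int_0^1S_n^2\le1/n$. By Chebyshev's inequality, the relatively open set
\[
O=\bigcup_{j\ge j_0}\big\{x\in[0,1]:S_{2^j}(x)>\tfrac1{100}\big\}
\]
has measure at most $\eta/2$ if $j_0$ is large. Take
\[
a=\eta,\qquad\bar g=1,\qquad g(x)=1+2a\,\big|O\cap[0,x]\big| .
\]
Then $|g-1|\le\eta a$ and $\pl g(x)\subset[0,2a]$, with $\pl g(x)=\{2a\}$ for $x\in O$.

Given a small $\ep$, choose $n=2^j$ with $j\ge j_0$ so large that $C_*e^{-\ep/(4\delta_n)}\le\eta$, and set
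\[
Z=\frac1n\sum_{k=n+1}^{2n}Z_{\delta_k}.
\]
By Lemma \ref{layer}, $|Z|+|DZ|\le C_*$, $\cB(D^2Z)\ge0$, and $|Z_y|\le\eta$ on the bottom. On the top, for every $s\in\pl g(x)$,
\[
Z_y\le S_n-\tfrac1{20}+C_*\ep\le2\cdot\mathbf 1_O+\tfrac1{100}-\tfrac1{20}+C_*\ep\le\frac sa-\frac1{50}.
\]
Lemma \ref{gain} gives $u^\ep\ge U_g+c_0\eta-\bar C\ep$, with $\bar C$ independent of $\ep$.
\end{proof}

\end{document}
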